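# A short proof of the sharp stability of the Möbius group among sphere-valued maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guerra, Lamy and Zemas proved that the conformal energy deficit of a degree-one map $\mathbb S^d\to\mathbb S^d$ controls the $d$-th power of its $\dot W^{1,d}$-distance from the Möbius group. We give a short, direct proof that is the same for all $d\ge2$. It needs no compactness argument, no smallness assumption and no expansion of the degree. It gives an explicit constant, which is optimal up to a factor $e^{o(d)}$.

## 1. Introduction

Let $n\ge3$ and $d=n-1$. Let $B\subset\mathbb R^n$ be the open unit ball and $S=\mathbb S^{n-1}$ its boundary. All integrals and norms $\|\cdot\|_p$ are taken over $S$ with respect to the uniform probability measure $\mu$. We write $\nabla$ for the tangential gradient. For matrices, $X:Y$ and $|X|$ are the Hilbert–Schmidt product and norm. The letter $x$ also denotes the identity map of $S$, so $|\nabla x|^2=d$.

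Let $G$ be the group of orientation-preserving Möbius transformations of $S$. For $u\in W^{1,d}(S;S)$ put

$$
\deg u=\int\det(\partial_{\tau_1}u,\dots,\partial_{\tau_d}u,u),
\qquad
\delta(u)=\int\Big(\frac{|\nabla u|^2}{d}\Big)^{d/2}-1,
$$

where $(\tau_1,\dots,\tau_d,x)$ is a positively oriented orthonormal basis.

**Theorem.** *For every $d\ge2$ and every $u\in W^{1,d}(S;S)$ with $\deg u=1$,*

$$
\inf_{\phi\in G}\int|\nabla u-\nabla\phi|^d\le C_d\,\delta(u),
\qquad C_d=2^{d-1}d^{d/2}(d^2+4d+1). \tag{1}
$$

### Previous work

With an unspecified constant, this is Theorem 1.1 of Guerra, Lamy and Zemas [GLZ1]. The case $d=2$ is due to Bernand-Mantel, Muratov and Simon [BMS]. Shorter proofs of that case were given by Topping [T], using the harmonic map flow, and by Hirsch and Zemas [HZ].

The theorem also follows from the harder stability theorem for $\mathbb R^n$-valued maps, proved by Luckhaus and Zemas [LZ] for $d=2$ and in [GLZ2] for all $d$. Both [GLZ1] and [GLZ2] argue by compactness and give no value for the constant.

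To my knowledge, the simplest previous proof in all dimensions is that of [GLZ1], which extends [HZ]. It runs as follows.

- Precompose $u$ with a Möbius map so that it has mean zero.
- Reduce, by contradiction and compactness, to maps close to the identity.
- Use the spectral gap of the sphere and an inequality of Figalli and Zhang to reduce the theorem to $\operatorname{dist}^2(A,SO(n))\lesssim\delta(u)$, where $Ax$ is the linear part of $u$.
- Prove this last bound by expanding the degree around $Ax$. The terms are controlled by null-Lagrangian identities, Wente's isoperimetric inequality, interpolation and absorption.

### What is new

We keep the centring, used in [LZ, T, HZ], and the spectral gap, used as in [HZ]. The rest is replaced by three observations.

1. **The constraint $|u|=1$ already makes $A$ almost orthogonal.** The triangle inequality gives $\big||Ax|-1\big|\le|u-Ax|$. This is a quantitative form of the fact, used for the equality case in [LZ, Appendix A], that a linear map preserving $S$ is orthogonal. It replaces the entire expansion of the degree.

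2. **The centring can also fix the orientation.** The usual centring argument finds a zero of a degree-one map of the ball. Choosing a zero with nonnegative Jacobian gives $\det A\ge0$. Since the first observation needs no smallness, this removes the compactness argument.

3. **Clarkson's inequality suffices for the $L^d$ estimate.** Once $u$ is known to be $L^2$-close to a rotation, the inequality of Figalli and Zhang is not needed.

Section 2 lists the classical facts we use, and Section 3 is the whole proof. Section 4 is an optional complement on the size of $C_d$.

## 2. Classical facts

**(F1) Spherical harmonics** [Gr]. The first three eigenvalues of $-\Delta_S$ are $0$, $d$ and $2n$. The first two eigenspaces consist of the constants and of the linear functions. For $M\in\mathbb R^{n\times n}$ and $m\in\mathbb R^n$, the second and fourth moments of $\mu$ give

$$
\int x\otimes x=\frac In,\qquad
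\int|Mx|^2=\frac{|M|^2}{n},\qquad
\int\Big(\sum_i m_ix_i^2\Big)^2=\frac{2\sum_i m_i^2+(\sum_i m_i)^2}{n(n+2)}.
$$

**(F2) Möbius maps** [A]. The group $G$ contains $SO(n)$. It acts on $\overline B$ by orientation-preserving conformal diffeomorphisms, transitively on $B$. For $\psi\in G$, conformality gives $\|\nabla(f\circ\psi)\|_d=\|\nabla f\|_d$. The Jacobian of $\psi^{-1}\colon S\to S$ is $P(\psi(0),\cdot)$, where

$$
P(a,x)=\Big(\frac{1-|a|^2}{|x-a|^2}\Big)^d .
$$

**(F3) Brouwer degree** [M, §§5–6]. Let $U\colon\overline B\to\mathbb R^n$ be continuous, smooth in $B$, and map $S$ to $S$. If $\det DU\neq0$ at every zero of $U$, then

$$
\deg (U|_S)=\sum_{U(a)=0}\operatorname{sign}\det DU(a).
$$

**(F4) Density** [SU; BN, §I.4]. Every $u\in W^{1,d}(S;S)$ is a strong $W^{1,d}$-limit of smooth maps $S\to S$ of the same degree.

## 3. The proof

**Lemma 1 (oriented centring).** *Let $u\colon S\to S$ be smooth of degree one. There is $\psi\in G$ such that $v=u\circ\psi$ satisfies*

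$$
\int v=0,\qquad \det\Big(\int v\otimes x\Big)\ge0. \tag{2}
$$

*Proof.* Consider the invariant Poisson integral $U(a)=\int u\,P(a,\cdot)$, a classical extension of $u$ (see [A] or [PV, §3]). It is smooth in $B$. By (F2) and a change of variables,

$$
U(\chi(0))=\int u\circ\chi\qquad\text{for all }\chi\in G. \tag{3}
$$

The kernel $P(a,\cdot)$ is positive and has integral one. As $a\to\xi\in S$, it tends to zero uniformly outside each neighbourhood of $\xi$. Hence $U$ extends continuously to $\overline B$, with $U|_S=u$.

There is a point $a\in B$ with

$$
U(a)=0,\qquad\det DU(a)\ge0.
$$

Otherwise every zero of $U$ would have negative Jacobian, and (F3) would give $\deg u\le0$.

Choose $\psi\in G$ with $\psi(0)=a$, and let $V$ be the invariant Poisson integral of $v=u\circ\psi$. By (3), $V(\chi(0))=\int u\circ\psi\circ\chi=U(\psi(\chi(0)))$ for all $\chi\in G$. Thus $V=U\circ\psi$. Since $P(b,x)=1+2d\,b\cdot x+O(|b|^2)$, we obtain

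$$
\int v=V(0)=U(a)=0,\qquad 2d\int v\otimes x=DV(0)=DU(a)\,D\psi(0).
$$

As $\det D\psi(0)>0$, this proves (2). ∎

**Lemma 2 ($L^2$-closeness to a rotation).** *Let $v\in W^{1,2}(S;S)$ satisfy (2), and put $E=\|\nabla v\|_2^2-d$. There is $R\in SO(n)$ such that*

$$
\|v-Rx\|_2^2\le(n+3)E .
$$

*Proof.* Put $A=n\int v\otimes x$ and $w=v-Ax$. Then $w$ is $L^2$-orthogonal to all constant and linear maps. Since $\|v\|_2=1$, (F1) gives

$$
E=\|\nabla v\|_2^2-d\|v\|_2^2=\|\nabla w\|_2^2-d\|w\|_2^2\ge(n+1)\|w\|_2^2. \tag{4}
$$

Because $|v|=1$, the triangle inequality gives the pointwise bound

$$
\big||Ax|-1\big|\le|w|.
$$

Also $|Ax|^2\le|A|^2=n\|Ax\|_2^2\le n\|v\|_2^2=n$, so $(|Ax|+1)^2\le2(n+1)$. Together with (4), these two bounds yield

$$
\int\big(|Ax|^2-1\big)^2\le2(n+1)\|w\|_2^2\le2E. \tag{5}
$$

Since $\det A\ge0$, there is a polar decomposition $A=RH$ with $R\in SO(n)$ and $H$ symmetric with eigenvalues $h_i\ge0$. (If $\det A=0$, the sign of $\det R$ can be changed by reflecting a vector of $\ker H$.) In an orthonormal eigenbasis of $H$,

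$$
|Ax|^2-1=\sum_i(h_i^2-1)x_i^2 .
$$

By (F1) and $|h_i^2-1|\ge|h_i-1|$,

$$
\int\big(|Ax|^2-1\big)^2\ge\frac{2\sum_i(h_i-1)^2}{n(n+2)}=\frac{2|A-R|^2}{n(n+2)}=\frac{2}{n+2}\|Ax-Rx\|_2^2. \tag{6}
$$

Orthogonality and (4)–(6) now give

$$
\|v-Rx\|_2^2=\|w\|_2^2+\|Ax-Rx\|_2^2\le E+(n+2)E. \qquad∎
$$

**Proof of the Theorem.** Both sides of (1) are continuous in $W^{1,d}$, the left side being a power of the $L^d$-distance from $\nabla u$ to a fixed set. By (F4) we may therefore assume that $u$ is smooth.

Take $v=u\circ\psi$ from Lemma 1 and $R$ from Lemma 2. By (F2), $\delta:=\delta(u)=\delta(v)$. Integrating Bernoulli's inequality $t^{d/2}\ge1+\frac d2(t-1)$ with $t=|\nabla v|^2/d$ gives $E\le2\delta$. Hence

$$
\|v-Rx\|_2^2\le2(n+3)\,\delta. \tag{7}
$$

Put $X=\nabla v/\sqrt d$ and $Y=\nabla(Rx)/\sqrt d$, so that $\int|X|^d=1+\delta$ and $|Y|=1$. As in [T, GLZ1], we integrate by parts. Since $-\Delta_S(Rx)=d\,Rx$ and $|v|=|Rx|=1$,

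$$
\int X:Y=\int v\cdot Rx=1-\tfrac12\|v-Rx\|_2^2. \tag{8}
$$

The function $t\mapsto t^{d/2}$ is superadditive and convex on $[0,\infty)$. With the parallelogram law, this gives Clarkson's inequality [C]:

$$
\Big|\frac{X-Y}2\Big|^d+\Big|\frac{X+Y}2\Big|^d\le\Big(\frac{|X|^2+1}2\Big)^{d/2}\le\frac{|X|^d+1}2 .
$$

The convex function $|\cdot|^d$ lies above its tangent plane at $Y$, so

$$
\Big|\frac{X+Y}2\Big|^d\ge1+\frac d2\,(X:Y-1).
$$

Subtracting gives a standard form of uniform convexity (compare [L]):

$$
2^{1-d}|X-Y|^d\le|X|^d-1+d\,(1-X:Y).
$$

Integrate this and use (8) and (7):

$$
2^{1-d}d^{-d/2}\int|\nabla v-\nabla(Rx)|^d\le\delta+\frac d2\|v-Rx\|_2^2\le\big(1+d(d+4)\big)\,\delta .
$$

Finally, let $\phi=R\circ\psi^{-1}\in G$. Then $u-\phi=(v-Rx)\circ\psi^{-1}$, so (1) follows from (F2). ∎

## 4. Complement: the size of the constant

The power of $\delta$ in (1) is optimal [GLZ1, Appendix A]. The following example reproves this, and also shows that $C_d$ has the correct growth rate. Write $\mathcal D(u)$ for the left side of (1), and $C_d^*$ for the best constant.

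**Proposition.** *Fix $d\ge2$ and $s\in(0,1)$, and put $L=\pi/(1-s)$. There are Lipschitz maps $u_r\colon S\to S$ of degree one such that $0<\delta(u_r)\to0$ as $r\to0$, and*

$$
\liminf_{r\to0}\frac{\mathcal D(u_r)}{\delta(u_r)}\ge e^{-L^2/2}\big(2s\sqrt{d-1}\big)^d. \tag{9}
$$

*Consequently $(C_d/C_d^*)^{1/d}\to1$ as $d\to\infty$.*

*Proof.* Let $J$ be the block-diagonal $n\times n$ matrix with $\lfloor d/2\rfloor$ blocks $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ followed by zeros. Then $Je_n=0$, and $\Pi=-J^2$ is an orthogonal projection of rank at least $d-1$.

Let $\theta$ be the geodesic distance from $e_n$, and let $K_r=\{\theta<r\}$ for $0<r<1$. Let $\alpha$ equal $\pi$ on $K_{sr}$, vanish outside $K_r$, and be affine in $\theta$ in between. Define

$$
u_r(x)=e^{\alpha(x)J}x .
$$

This map is homotopic to the identity, and equals the identity outside $K_r$.

We have $\partial_\tau u_r=e^{\alpha J}(\tau+(\partial_\tau\alpha)Jx)$. Moreover $\nabla\alpha\cdot Jx=0$, because the rotations $e^{tJ}$ preserve $\theta$. On $K_r$ we have $|\nabla\alpha|\le L/r$ and $|Jx|\le r$. Therefore

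$$
|\nabla u_r|^2=d+|\nabla\alpha|^2|Jx|^2\le d+L^2,
\qquad 0<\delta(u_r)\le e^{L^2/2}\mu(K_r). \tag{10}
$$

On $K_{sr}$ we have $u_r-x=-2\Pi x$, so there

$$
|\nabla u_r-\nabla x|^2=4\big(\operatorname{rank}\Pi-|\Pi x|^2\big)\ge4(d-1-r^2). \tag{11}
$$

Choose $\phi_r\in G$ with $\|\nabla u_r-\nabla\phi_r\|_d^d\le\mathcal D(u_r)+r\mu(K_r)$. By (10), $\nabla u_r\to\nabla x$ in $L^d$. Hence $\mathcal D(u_r)\to0$ and $\nabla\phi_r\to\nabla x$ in $L^d$.

This last convergence is in fact uniform. Indeed, (F2) gives $|\nabla\phi_r|^d=d^{d/2}P(a_r,\cdot)$ with $a_r=\phi_r^{-1}(0)$. If $|a_r|\to1$ along a sequence $r\to0$, then $\nabla\phi_r\to0$ almost everywhere along a subsequence, which is impossible. So for small $r$ the maps $\phi_r$ lie in a compact subset of $G$, and such a set is compact in $C^1$.

Integrating over $K_{sr}$ only, and using (11) and $\mu(K_{sr})/\mu(K_r)\to s^d$, we find

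$$
\mathcal D(u_r)\ge\Big(\big(2s\sqrt{d-1}\big)^d-o(1)\Big)\mu(K_r).
$$

With (10), this proves (9).

It follows that $\liminf_{d\to\infty}(C_d^*)^{1/d}/\sqrt d\ge2s$ for every $s<1$. On the other hand, $C_d^*\le C_d$ and $C_d^{1/d}/\sqrt d\to2$. ∎
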